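\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Om}{\Omega}
\newcommand{\vps}{\varepsilon}

\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{definition}{Definition}

\begin{document}
\title{On localisation of Dirichlet eigenfunctions\\ for horn-shaped domains: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give a half-page proof of the theorem of van den Berg and Bucur on localisation of (i) the first Dirichlet eigenfunction of elongating horn-shaped domains, and (ii) the second Dirichlet eigenfunction in the planar, convex, symmetric case. The proof uses domain monotonicity and the Poincar\'e inequality on cross-sections. It treats (i) and (ii) together, and applies in every dimension $m\ge2$ to all eigenfunctions whose index is small compared with the length of the domain.
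\end{abstract}
\begin{center}\textbf{Keywords}: Dirichlet eigenfunction, localisation, horn-shaped domain, Poincar\'e inequality.
\end{center}

\section{Introduction\label{sec1}}

This paper concerns the concentration of Dirichlet eigenfunctions on a small part of a long domain. For a non-empty, bounded, open set $\Om\subset\R^m$, $m\ge2$, we write $|\Om|$ for its measure, $\lambda_1(\Om)\le\lambda_2(\Om)\le\dots$ for its Dirichlet eigenvalues, and $\{u_{k,\Om},\,k\in\N\}$ for any associated orthonormal basis of real eigenfunctions. Thus
\begin{equation}\label{e1}
u_{k,\Om}\in H_0^1(\Om),\qquad \int_\Om u_{k,\Om}^2=1,\qquad \int_\Om|\nabla u_{k,\Om}|^2=\lambda_k(\Om).
\end{equation}
By the min-max principle, $\lambda_k(\Om)$ does not increase when $\Om$ is enlarged. The first Dirichlet eigenvalue of a bounded open set $D\subset\R^{m-1}$ is denoted by $\mu(D)$. It satisfies $\mu(aD)=a^{-2}\mu(D)$ for $a>0$, and it is the best constant in the Poincar\'e inequality
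\begin{equation}\label{e2}
\int_D|\nabla\varphi|^2\ge\mu(D)\int_D\varphi^2,\qquad \varphi\in C_c^\infty(D).
\end{equation}

We use the notion of localisation in \cite[Definition 1]{vdBB}.

\begin{definition}\label{def1}
Let $u_n\in L^2(\Om_n)$ with $\|u_n\|_2=1$, $n\in\N$. Let $\kappa$ be the supremum of $\limsup_{n\to\infty}\int_{A_n}u_n^2$ over all sequences of measurable sets $A_n\subset\Om_n$ with $|A_n|/|\Om_n|\to0$. The sequence $(u_n)$ \emph{localises in $L^2$} if $\kappa=1$, and \emph{does not localise in $L^2$} if $\kappa=0$.
\end{definition}

So to prove localisation it is enough to find measurable sets $A_n\subset\Om_n$ with
\begin{equation}\label{e3}
\lim_{n\to\infty}\frac{|A_n|}{|\Om_n|}=0,\qquad \lim_{n\to\infty}\int_{\Om_n\setminus A_n}u_n^2=0.
\end{equation}

In \cite{vdBDPDBG} the Feynman-Kac formula was used to obtain localisation of the first eigenfunction for several families of elongating sets. Van den Berg and Bucur \cite[Theorem 5]{vdBB} proved it for horn-shaped domains with an arbitrary, possibly discontinuous, profile having a strict maximum. This is the theorem which we reprove. Their argument combines an upper bound for $\lambda_1$, spectral bounds for the heat content, a comparison by Brownian motion of the heat content of the domain with that of its cross-sections, and a criterion for localisation in terms of the $L^1$ norm. They also treat the second eigenfunction of planar, convex, symmetric horns, by means of the nodal line theorems of Jerison \cite{J} and of Grieser and Jerison \cite{GJ}.

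Finer information is available under regularity assumptions. For planar domains whose profile is $C^1$ away from its maximum, and has a power-type expansion there, asymptotics of each eigenfunction were deduced in \cite{FS} from norm convergence of resolvents. See \cite{BF} for complete expansions. Exponential decay along a narrow branch with piecewise smooth boundary was proved in \cite{DNG}, by applying \eqref{e2} on cross-sections to derive a second order differential inequality for the cross-sectional mass.

The proof below needs no heat flow, nodal lines, limit operator or differential inequality. Of the eigenfunction it uses only \eqref{e1}. Its ingredients are all known, and the point of this paper is that they suffice. The inscribed cylinder in Step 1 is the device of \cite[Lemma 6]{vdBB}, applied here to higher eigenvalues. The closest precedent for Step 2 is due to Beck \cite[Proposition 2.2]{B}. He integrates \eqref{e2} over the cross-sections, replaces their eigenvalues by the smallest one, and retains the longitudinal derivative, in order to show that an eigenfunction must spread out. We discard that derivative and retain the variation of the eigenvalues. Step 3 is Chebyshev's inequality, used as in the proof of the Hardy criterion \cite[Theorem 3]{vdBB}.

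The results are arranged as follows. In Section \ref{sec2} we prove Theorem \ref{the1}, which contains both parts of \cite[Theorem 5]{vdBB}, and we give an example with an explicit rate. In Section \ref{sec3}, which is not needed for that proof, we extend the argument to elongations of an arbitrary bounded open set, and show that the strict maximum of the profile is necessary.

\section{Localisation of Dirichlet eigenfunctions for elongating horns\label{sec2}}

We begin with the setting of \cite[Section 4]{vdBB}. Write $x=(x_1,x')\in\R\times\R^{m-1}$, and fix real numbers $c_-\le0<c_+$.

\begin{definition}\label{def2}
The class $\mathfrak F$ consists of the functions $f:[c_-,c_+]\to[0,1]$ such that
\begin{enumerate}
\item[(a)] $f(0)=1$, $f$ is non-decreasing and left-continuous on $[c_-,0]$, and $f$ is non-increasing and right-continuous on $[0,c_+]$,
\item[(b)] $f(t)<1$ whenever $t\ne0$.
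\end{enumerate}
\end{definition}

Given $f\in\mathfrak F$ and a bounded, open, convex set $\Om'\subset\R^{m-1}$ with $0\in\Om'$, put $f_n(x_1)=f(x_1/n)$ and
\begin{equation}\label{e4}
\Om_n=\{(x_1,x'):nc_-<x_1<nc_+,\ x'\in f_n(x_1)\Om'\},\qquad n\in\N.
\end{equation}
Cross-sections at which $f_n$ vanishes are understood to be empty. The set $\Om_n$ is open because $f$ is lower semicontinuous. It is denoted by $\Om_{f_n,\Om'}$ in \cite{vdBB}.

\begin{theorem}\label{the1}
Let $f\in\mathfrak F$, and let $\Om_n$ be given by \eqref{e4}. If $(k_n)$ is a sequence in $\N$ with $k_n/n\to0$, then $(u_{k_n,\Om_n})$ localises in $L^2$.
\end{theorem}

Part (i) of \cite[Theorem 5]{vdBB} is the case $k_n=1$. Part (ii) is the case $k_n=2$, under the additional hypotheses that $m=2$, that $f$ is even and concave, and that $\Om'$ has length $1$.

\begin{proof}
Put $\mu=\mu(\Om')$, $u_n=u_{k_n,\Om_n}$ and $s_n=(k_n/n)^{1/2}$. Then $s_n\to0$, and $f(s_n)\to1$ by right-continuity. Let $n$ be so large that $s_n<c_+$ and $f(s_n)>0$.

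\medskip\noindent{\bf Step 1.}
Since $f$ is non-increasing on $[0,c_+]$, and $a\Om'$ increases with $a$, the set $\Om_n$ contains the cylinder $(0,ns_n)\times f(s_n)\Om'$. The numbers $\mu f(s_n)^{-2}+\pi^2j^2(ns_n)^{-2}$, $1\le j\le k_n$, are eigenvalues of this cylinder. Hence
\begin{equation}\label{e5}
\lambda_{k_n}(\Om_n)\le\frac{\mu}{f(s_n)^2}+\frac{\pi^2k_n^2}{n^2s_n^2}=:\mu(1+\vps_n^2),
\end{equation}
with $\vps_n>0$. The second fraction equals $\pi^2s_n^2$, and so $\vps_n\to0$.

\medskip\noindent{\bf Step 2.}
A non-empty cross-section $f_n(x_1)\Om'$ has first eigenvalue $\mu f_n(x_1)^{-2}$. This is at least $\mu(2-f_n(x_1))$, because $a^{-2}\ge a^{-1}\ge2-a$ for $0<a\le1$. For $w\in C_c^\infty(\Om_n)$ we apply \eqref{e2} to $w(x_1,\cdot)$, and integrate over $x_1$, to get
\begin{equation*}
\int_{\Om_n}|\nabla w|^2\ge\mu\int_{\Om_n}(2-f_n(x_1))\,w^2.
\end{equation*}
By density this holds for all $w\in H_0^1(\Om_n)$. Taking $w=u_n$, we find by \eqref{e1} and \eqref{e5} that
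\begin{equation}\label{e6}
\int_{\Om_n}(1-f_n(x_1))\,u_n^2\le\vps_n^2.
\end{equation}

\medskip\noindent{\bf Step 3.}
Let $A_n=\{x\in\Om_n:1-f_n(x_1)<\vps_n\}$. By \eqref{e6}, $\int_{\Om_n\setminus A_n}u_n^2\le\vps_n\to0$. Rescaling $x_1$ by $n$ gives
\begin{equation*}
\frac{|A_n|}{|\Om_n|}=\frac{|\{x\in\Om_1:1-f(x_1)<\vps_n\}|}{|\Om_1|},
\end{equation*}
which tends to $0$ by dominated convergence, since $f<1$ almost everywhere. This proves \eqref{e3}.
\end{proof}

Inequality \eqref{e6} also shows where, and on what scale, the mass is concentrated.

\begin{example}\label{exa1}
Let $k_n=k$ be fixed, and suppose that $c|t|^\alpha\le1-f(t)\le C|t|^\alpha$ on $[c_-,c_+]$, for some positive constants $c,C,\alpha$. In Step 1 take instead $s_n=n^{-2/(\alpha+2)}$, and put $\ell_n=ns_n=n^{\alpha/(\alpha+2)}$. Since $\ell_n^{-2}=s_n^\alpha$, \eqref{e5} holds with $\vps_n^2=O(s_n^\alpha)$, and \eqref{e6} gives
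\begin{equation*}
\int_{\Om_n}|x_1/\ell_n|^\alpha u_n^2=O(1).
\end{equation*}
So the mass outside $\{|x_1|\le R\ell_n\}$ is $O(R^{-\alpha})$, uniformly in $n$. If $\alpha>1$, then by Cauchy-Schwarz,
\begin{equation*}
\frac{\|u_n\|_1^2}{|\Om_n|}\le\frac1{n|\Om_1|}\int_{\Om_n}\big(1+|x_1/\ell_n|^\alpha\big)u_n^2\,\int_{\R\times\Om'}\frac{dx}{1+|x_1/\ell_n|^\alpha}=O\big(n^{-2/(\alpha+2)}\big).
\end{equation*}
This applies to $\Om_n=\{|2x_1/n|^\alpha+|x'|^\alpha<1\}$ with $\alpha>1$, for which $\alpha^{-1}|2t|^\alpha\le1-f(t)\le|2t|^\alpha$. For these sets and $k=1$ the same bound was obtained in \cite[Example 10]{vdBDPDBG} with an extra logarithmic factor.
\end{example}

\section{Localisation for elongations of a bounded open set\label{sec3}}

In this section $\Om\subset\R^m$ is any non-empty, bounded, open set, and
\begin{equation*}
\Om_n=\{(nx_1,x'):(x_1,x')\in\Om\},\qquad \Om(t)=\{x':(t,x')\in\Om\}.
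\end{equation*}
We put $\mu(\emptyset)=\infty$ and $\mu_*=\inf_{t\in\R}\mu(\Om(t))$, so that $0<\mu_*<\infty$.

\begin{theorem}\label{the2}
\begin{enumerate}
\item[\textup{(i)}] If $\mu(\Om(t))>\mu_*$ for almost every $t$, and if $k_n/n\to0$, then $(u_{k_n,\Om_n})$ localises in $L^2$.
\item[\textup{(ii)}] If $\Om$ contains a cylinder $I\times D$, where $I$ is a non-empty open interval and $D$ is an open set with $\mu(D)=\mu_*$, then for each fixed $k\in\N$, $(u_{k,\Om_n})$ does not localise in $L^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
As in Step 1, any open cylinder $I\times D\subset\Om$ of length $|I|$ yields
\begin{equation}\label{e7}
\lambda_k(\Om_n)\le\mu(D)+\frac{\pi^2k^2}{n^2|I|^2},\qquad k,n\in\N.
\end{equation}

(i) Suppose that $\mu(\Om(t))<a$. Since the test functions in \eqref{e2} have compact support, there is an open set $D$ with $\overline D\subset\Om(t)$ and $\mu(D)<a$. By compactness, $I\times D\subset\Om$ for some open interval $I$ containing $t$. Then $\mu(\Om(\cdot))<a$ on $I$, so that $\mu(\Om(\cdot))$ is upper semicontinuous, and hence measurable. As $a$ may be taken arbitrarily close to $\mu_*$, \eqref{e7} gives $\lambda_{k_n}(\Om_n)\le\mu_*(1+\vps_n^2)$ for some positive $\vps_n\to0$.

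Now define $f(t)=(\mu_*/\mu(\Om(t)))^{1/2}\in[0,1]$. A non-empty cross-section of $\Om_n$ at $x_1$ has first eigenvalue $\mu_*f(x_1/n)^{-2}$, and $f<1$ almost everywhere. So Steps 2 and 3 apply with $\mu=\mu_*$.

(ii) Let $u_n=u_{k,\Om_n}$. We argue as in \cite[Proposition 2.2]{B}. Integrating \eqref{e2} over the cross-sections gives $\|\nabla_{x'}u_n\|_2^2\ge\mu_*$. Hence, by \eqref{e1} and \eqref{e7}, $\|\partial_{x_1}u_n\|_2\le\pi k/(n|I|)$. It follows that the functions $v_n(x)=n^{1/2}u_n(nx_1,x')$ are bounded in $H_0^1(\Om)$, and so, by Sobolev's inequality, in $L^p(\Om)$ for some $p>2$. By H\"older's inequality, every measurable $A\subset\Om_n$ satisfies
\begin{equation*}
\int_Au_n^2\le\|v_n\|_p^2\Big(\frac{|A|}{n}\Big)^{1-2/p}.
\end{equation*}
Since $|\Om_n|=n|\Om|$, we conclude that $\kappa=0$.
\end{proof}

If $f$ satisfies (a) but not (b) in Definition \ref{def2}, then $f=1$ on an interval, and Theorem \ref{the2}(ii) applies to the sets \eqref{e4} with $D=\Om'$. Thus, for profiles satisfying (a) and for each fixed $k$, condition (b) is both necessary and sufficient for localisation of $(u_{k,\Om_n})$.

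\end{document}
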